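# Wreath determinants, Bernoulli numbers, and the Alon–Tarsi conjecture in order 2p

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kimoto and Wakayama describe the wreath determinant by coefficients called $(n,k)$-signs, which they give as unevaluated alternating sums. For $k=n$, the nonvanishing of one of these signs is the Alon–Tarsi conjecture. We evaluate this sign $p$-adically for $k=n=2p$. For every prime $p\ge5$, the number of even minus the number of odd Latin squares of order $2p$ is congruent to $\frac{20}{3}B_{p-3}\,p^6$ modulo $p^7$. The conjecture therefore holds in order $2p$ whenever $p$ is not a Wolstenholme prime.

## 1. Introduction

The wreath determinant of a $kn\times n$ matrix is the $(-1/k)$-determinant of the square matrix obtained by repeating each column $k$ times. The main theorem of Kimoto and Wakayama [KW, Theorem 5.3] places it in the span of the products of minors $\det_T$, indexed by standard tableaux $T$ of shape $(k^n)$. It is determined there by the *$(n,k)$-signs*
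$$\operatorname{sgn}_{n,k}(T)=\operatorname{wrdet}_k I(T)=\sum_{\sigma\in S_k^n}(-1/k)^{kn-\operatorname{cyc}(g(T)\sigma)}.\tag{1}$$
Here $T_0$ is the tableau filled row by row, $S_k^n$ is its row group, and $g(T)T_0=T$. Row $r$ of the matrix $I(T)$ is the $i$-th unit vector when $r$ lies in row $i$ of $T$.

The statement in [KW] needs one correction, which does not affect (1). The matrix $(\det_T I(U))$ is unitriangular but in general not the identity: in their Example 5.4, $\det_{U_1}I(U_5)=1$. So the signs are the coefficients in the basis dual to the evaluations at the $I(T)$.

The theorem does not evaluate the signs or decide which are nonzero. For a nonnegative integer $n\times n$ matrix $L$ with all line sums $k$, put
$$C(L)=[x^L]\det(X)^k,\qquad L!=\prod_{i,j}L_{ij}!.$$
If $L_{ij}$ counts the entries common to row $i$ of $T$ and row $j$ of $T_0$, then
$$k^{kn}\operatorname{sgn}_{n,k}(T)=L!\,C(L);\tag{2}$$
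see [K1] or Section 2.

Take $k=n$ and let $T^*$ be the transpose of $T_0$. Then $L$ is the all-one matrix $J_n$, and $C(J_n)$ counts Latin squares weighted by the product of the signs of their symbol permutations. The product of all row, column and symbol signs of a Latin square is $(-1)^{\binom n2}$ (see [SW]). Hence
$$C(J_n)=(-1)^{\binom n2}\mathrm{AT}(n),$$
where $\mathrm{AT}(n)$ is the number of even minus the number of odd Latin squares of order $n$. Alon and Tarsi [AT] conjectured that $\mathrm{AT}(n)\neq0$ for all even $n$.

### Previous results

Let $p$ be an odd prime.

- Drisko [D1] proved the conjecture for $n=p+1$, by a congruence modulo $p^3$. Stones and Wanless [SW] showed that this modulus cannot detect larger orders.
- Glynn [G] proved it for $n=p-1$, by determining all $L!\,C(L)$ modulo $p$ when $k=p-1$. Kimoto [K2] reproved this case using wreath determinants.
- The claimed proof for $n=2^rp$ in [D2] rests on a result of Zappa that was later found to be flawed; see [G, SW].
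- In 2026 Juenemann [J] treated further orders, including 26, 94 and 118. The known counts, as reported by Ercan [E, Corollary E], reach order 120.

### The new result

Let $B_r$ denote the Bernoulli numbers. Congruences are taken in $\mathbb Z_{(p)}$.

**Theorem 1.** *Let $p\ge5$ be prime and $n=2p$. Then*
$$n^{n^2}\operatorname{sgn}_{n,n}(T^*)=C(J_n)=-\mathrm{AT}(n)\equiv-\frac{20}{3}\,B_{p-3}\,p^6\pmod{p^7}.$$

A *Wolstenholme prime* is a prime $p\ge5$ dividing the numerator of $B_{p-3}$. No regular prime is a Wolstenholme prime, and the only ones below $10^{11}$ are $16843$ and $2124679$ [BHMT].

**Corollary 2.** *If $p\ge7$ is not a Wolstenholme prime, then $p^6$ exactly divides $\mathrm{AT}(2p)$. In particular, the Alon–Tarsi conjecture holds in order $2p$ for every regular prime $p$, and for every prime $p<10^{11}$ except possibly $16843$ and $2124679$.*

The orders $4$, $6$ and $10$ are covered by [G]. The corollary includes $122=2\cdot61$, the first order beyond the range reported in [E]. By Huang and Rota [HR], it also gives Rota's basis conjecture in these dimensions over every field of characteristic zero.

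Theorem 1 is unconditional. As far as I know, it is still open whether there are infinitely many non-Wolstenholme primes, so I do not claim nonvanishing for infinitely many new orders.

The proof combines translation symmetries, as used by Drisko [D1] and by Jafari [Ja], with the expansion of the $\alpha$-determinant in its parameter.

## 2. Preliminaries

Let $M$ be a nonnegative integer square matrix whose $v$-th row and $v$-th column have the same sum $d_v>0$. Regard it as a digraph with $M_{uv}$ labelled edges from $u$ to $v$. A *transition system* is a permutation $\tau$ of the edges that sends each edge entering a vertex to an edge leaving that vertex. Put
$$P_M(t)=\sum_\tau t^{\operatorname{cyc}(\tau)}.$$
This is the circuit partition polynomial. Up to a power of $t$, it is the $(1/t)$-determinant of the edge adjacency matrix. We use three standard facts.

**(F1)** (Vere-Jones [V].) $P_M(t)=M!\,[x^M]\det(I-X)^{-t}$. Consequently, for a positive integer $k$:

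- $P_M(-k)=0$ if some $d_v>k$;
- $P_M(-k)=(-1)^{kn}M!\,C(M)$ if $M$ is $n\times n$ and all $d_v=k$.

**(F2)** Adding a loop at $v$ multiplies $P_M(t)$ by $t+d_v$. Indeed, the loop either forms a new cycle or is inserted after one of the $d_v$ edges entering $v$.

**(F3)** (BEST and matrix-tree theorems; see [St, §5.6].) The coefficient of $t$ in $P_M$ is $\operatorname{arb}(M)\prod_v(d_v-1)!$. Here $\operatorname{arb}(M)$ is the common value of the principal cofactors of $\operatorname{diag}(d_v)-M$.

The permutations $g(T)\sigma$ in (1) are exactly the transition systems of $L$, so (F1) gives (2).

From now on $p\ge5$ is prime and $n=k=2p$. The following divisibility is closely related to [E, 7.4].

**Lemma 3.** *If two rows of $L$ have all entries less than $p$, then $p^3\mid C(L)$.*

*Proof.* Let $u,v$ be the corresponding rows of $X$, and let $Y$ consist of the other rows. Let $m$ be a maximal minor of $Y$, and put $R=\mathbb Z[Y,1/m]$. Row reduction gives linear forms $f,g$ over $R$ such that
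$$\det X=\pm m\,\bigl(f(u)g(v)-g(u)f(v)\bigr).$$

Expand the $k$-th power by the binomial theorem. By the Leibniz rule, every derivative of order $k$ of $f^jg^{k-j}$ lies in $j!(k-j)!\,R$. Moreover
$$\binom kj\bigl(j!(k-j)!\bigr)^2=(2p)!\,j!\,(2p-j)!$$
is divisible by $p^3$.

So every derivative of $\det(X)^k$ of order $k$ in $u$ and order $k$ in $v$ lies in $p^3R\cap\mathbb Z[Y]$. This intersection is $p^3\mathbb Z[Y]$, because $m$ is nonzero modulo $p$. Thus $p^3$ divides $C(L)$ times the product of the factorials of the entries in the two rows. That product is prime to $p$. ∎

## 3. Reduction to cyclic blocks

A *block* is a nonnegative integer matrix with rows and columns indexed by $\mathbb F_p$ and all line sums $p$. For blocks $A,D,D',A'$, put
$$\langle A,D,D',A'\rangle=C\begin{pmatrix}A&D\\ D'&A'\end{pmatrix}.$$
Extend this multilinearly to *formal* integer combinations of blocks. All sums of blocks below are formal sums.

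Since $k$ is even, $C(L)$ is invariant under row and column permutations. In particular, we may interchange the two block rows or the two block columns. Writing $J=J_p$, we must compute $\langle J,J,J,J\rangle$.

**Lemma 4.** *The bracket vanishes if one of its arguments is the sum of all blocks.*

*Proof.* Set all variables in that quadrant of $X$ equal to $z$. The quadrant then has rank one, so $\det X$ has degree at most $1$ in $z$. When the other three arguments are blocks, the bracket is the coefficient in $\det(X)^{2p}$ of a monomial of $z$-degree $p^2$. It vanishes because $p^2>2p$. ∎

The group $\mathbb F_p^2$ acts on blocks by translating rows and columns. A block fixed by a nonzero element $(r,0)$ or $(0,c)$ has all rows equal or all columns equal, so it is $J$. Every other block is either *free* (trivial stabilizer) or *cyclic* (stabilizer generated by some $(1,\lambda)$ with $\lambda\ne0$).

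A block is *small* if all its entries are less than $p$. A *permutation block* is $p$ times a permutation matrix. A cyclic block is either small or a permutation block. Any block that is not a permutation block has at least two rows with all entries less than $p$.

**Lemma 5.** *Let $U,V,V',U'$ be translation-invariant combinations of blocks. Suppose $U$ involves only free blocks that are not permutation blocks, and $V$ involves only small blocks. Then $p^7\mid\langle U,V,V',U'\rangle$.*

*Proof.* By Lemma 4, we may subtract multiples of the sum of all blocks from $V'$ and $U'$. So assume that neither involves $J$.

Expand the bracket. Every term is divisible by $p^3$, by Lemma 3. The group of translations $(r_1,r_2,c_1,c_2)\in\mathbb F_p^4$ of the two block rows and two block columns permutes the terms and preserves their values.

This action is free. If an element fixes a term, the upper left block forces $r_1=c_1=0$. The lower left block then forces $r_2=0$, and the lower right block forces $c_2=0$. So every orbit contributes a multiple of $p^7$. ∎

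Define three combinations:

- $\Pi$ is the sum of all permutation blocks;
- $\Gamma$ is the sum of all small cyclic blocks;
- $\Delta$ is the sum of all small blocks.

The sum of all blocks can be written both as $J+\Pi+\Gamma+U_1$ and as $\Delta+\Pi+U_2$, where $U_1$ and $U_2$ satisfy the hypothesis on $U$ in Lemma 5. Apply Lemmas 4 and 5 to the first argument and then, by symmetry, to the fourth. We obtain
$$\langle J,V,V,J\rangle\equiv\langle\Pi+\Gamma,V,V,\Pi+\Gamma\rangle\pmod{p^7}\qquad(V=J\text{ or }\Delta),\tag{3}$$
$$\langle J,\Delta,\Delta,J\rangle=\langle\Delta,J,J,\Delta\rangle\equiv\langle\Pi,J,J,\Pi\rangle\pmod{p^7}.\tag{4}$$

The following proposition is proved in Sections 4 and 5. A block is *circulant* if it is fixed by $(1,1)$.

**Proposition 6.** *Let each of $A,A'$ be either $pI$ or a small circulant block. If they are not both $pI$, then*
$$\langle A,J,J,A'\rangle\equiv\langle A,\Delta,\Delta,A'\rangle\pmod{p^5}.$$
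*In the remaining case,*
$$\langle pI,J,J,pI\rangle\equiv-\tfrac83B_{p-3}\,p^4,\qquad \langle pI,\Delta,\Delta,pI\rangle\equiv\tfrac43B_{p-3}\,p^4\pmod{p^5}.$$

*Proof of Theorem 1.* Both $J$ and $\Delta$ are invariant under all row and column permutations. So for $V=J$ or $\Delta$, the bracket $\langle A,V,V,A'\rangle$ is unchanged when the rows or columns of $A$ or of $A'$ are permuted.

In (3) and (4) we may therefore replace $\Pi$ by $p!$ copies of $pI$. Each translation orbit in $\Gamma$ has size $p$, and may be replaced by $p$ copies of one small circulant block.

Subtract the two congruences (3). By Proposition 6, all terms involving $\Gamma$ cancel modulo $p^2\cdot p^5$. Hence
$$\langle J,J,J,J\rangle-\langle J,\Delta,\Delta,J\rangle\equiv p!^2\bigl(\langle pI,J,J,pI\rangle-\langle pI,\Delta,\Delta,pI\rangle\bigr)\pmod{p^7}.$$
Adding (4) and using Wilson's theorem gives
$$\langle J,J,J,J\rangle\equiv p!^2\Bigl(-\tfrac{16}3-\tfrac43\Bigr)B_{p-3}\,p^4\equiv-\tfrac{20}3B_{p-3}\,p^6\pmod{p^7}.\qquad∎$$

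## 4. Proof of Proposition 6

Fix $V\in\{J,\Delta\}$. Put $A_0=A$ if $A$ is small and $A_0=0$ if $A=pI$, and define $A_0'$ in the same way. With $D,D'$ ranging over the blocks occurring in $V$, put
$$M(D,D')=\begin{pmatrix}A_0&D\\ D'&A_0'\end{pmatrix},\qquad P(t)=\sum_{D,D'}\frac{P_{M(D,D')}(t)}{D!\,D'!}=\sum_{j\ge1}c_jt^j.$$
The $c_j$ are $p$-integral, since $D$ and $D'$ are small.

By (F2), adding $p$ loops at a vertex of degree $p$ multiplies the value at $t=-2p$ by $-p!$. So (F1) gives
$$\langle A,V,V,A'\rangle=\pm\frac{P(-2p)}{A_0!\,A_0'!}.\tag{5}$$
The sign is independent of $V$, and it is $+$ when $A=A'=pI$.

### Step 1. Only three and four cycles matter

We claim that $P(-p)=0$ and $p^4\mid c_1$.

If $A_0\ne0$ or $A_0'\neq0$, then at least $p$ vertices have degree $2p$. Both claims follow from (F1) and (F3).

Suppose $A_0=A_0'=0$, so that all degrees are $p$. Since $p$ is odd, (F1) shows that interchanging two rows of $D$ changes the sign of $P_{M(D,D')}(-p)$. Hence $P(-p)=0$.

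Let $Z\subset\mathbb Q^p$ be the space of vectors with sum zero. On vectors constant on each half of the vertex set, $pI-M$ has eigenvalues $0$ and $2p$. The complementary space $Z\oplus Z$ is also invariant. Summing the $2p$ principal cofactors therefore gives
$$\operatorname{arb}M(D,D')=\det\bigl(p^2-DD'\mid Z\bigr).$$
For $j\ge1$, the representation $\Lambda^jZ$ of $S_p$ has no nonzero invariants. So the average of this determinant over the row permutations of $D$ is $p^{2p-2}$. By (F3), $p^{2p-2}\mid c_1$. This proves the claim.

It follows that
$$P(-2p)=P(-2p)-4P(-p)\equiv-4p^3c_3+12p^4c_4\pmod{p^5}.\tag{6}$$

### Step 2. Passing to fixed points

The coefficient $c_j$ counts triples $(D,D',\tau)$ in which $\tau$ has $j$ cycles, with weight $1/(D!D'!)$. The group $K=\mathbb F_p^2$ acts on these triples by translating the two halves of the vertex set, keeping the labels of parallel edges.

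Let $j\in\{3,4\}$. No triple is fixed by all of $K$. Otherwise, since $j<p$, the group $K$ would preserve each cycle of $\tau$ and act on it by rotations. On a cycle containing an edge between the two halves this action is faithful, which is impossible because $K$ is not cyclic.

Let $c_j^H$ be the weighted number of triples fixed by a subgroup $H$ of order $p$. Then
$$c_j\equiv\sum_Hc_j^H\pmod{p^2}.$$
The group $K/H$ acts freely on the $H$-fixed triples, so $p\mid c_j^H$. In particular $p\mid c_4$.

Suppose $H$ translates only one half, say the first. An $H$-fixed triple has $D=D'=J$. At each vertex $v$ of the second half, $\tau$ sends the edges $(u,v)$ coming from the first half to the edges $(v,u+s_v)$, for some $s_v\in\mathbb F_p$.

Fix the rest of $\tau$ and vary $s=(s_v)\in\mathbb F_p^p$. The induced permutation $\bar\tau$ of the $H$-orbits of edges does not change. If it has more than three cycles, no $s$ contributes to $c_3^H$. Otherwise, each cycle of $\bar\tau$ consisting of free orbits lifts to one cycle or to $p$ cycles, according as an affine function of $s$ is nonzero or zero. The contributing $s$ thus form a union of fibres of an affine map of rank at most three. Hence $p^{p-3}\mid c_3^H$, and in particular $p^2\mid c_3^H$.

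By (6), with $H_\lambda$ the subgroup generated by $(1,\lambda)$,
$$P(-2p)\equiv-4p^3\sum_{\lambda\neq0}c_3^{H_\lambda}\pmod{p^5}.\tag{7}$$

### Step 3. The quotient digraph

Fix $H=H_\lambda$. Rescaling the labels of the second half preserves $V$ and keeps $A'$ circulant. So we may assume $\lambda=1$.

An $H$-fixed triple has $D$ and $D'$ circulant. The quotient digraph has two vertices and $p$ edges in each direction. It has $a$ loops at the first vertex and $a'$ at the second, where $a,a'\in\{0,p\}$ are the line sums of $A_0,A_0'$.

Give the orbit of an edge $(u,v)$ the *voltage* $v-u\in\mathbb F_p$. The $H$-fixed transition systems correspond bijectively to the transition systems of the quotient. A quotient cycle lifts to one cycle if its total voltage is nonzero, and to $p$ cycles otherwise. Thus $c_3^H$ counts quotient systems with three cycles, all of nonzero voltage.

If $d$ is the first row of $D$, then $D!=(d!)^p\equiv d!\pmod p$. Since $K/H$ acts freely and preserves both weights, we may use the weight $1/(d!\,d'!)$ when computing $c_3^H$ modulo $p^2$.

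Summing over $d$ with weight $1/d!$ is the same as summing over *admissible* voltage sequences $\xi\in\mathbb F_p^p$ with weight $1/p!$. Here admissible means bijective when $V=J$, and nonconstant when $V=\Delta$.

Let $b=(b_1,b_2,b_3)$ be nonnegative integers with sum $p$, and write $b!=b_1!b_2!b_3!$. For $W\in\mathbb F_p^3$, let $m_b(W)$ count the admissible $\xi$ whose sums over three consecutive segments of lengths $b_1,b_2,b_3$ are $W_1,W_2,W_3$.

Order the three cycles, and let the $i$-th use $b_i$ edges in each direction. For given $b$ there are $(p!/b!)^2$ ways to distribute these edges. Therefore
$$6c_3^H\equiv\sum_b\frac1{b!^2}\sum_{\delta}E(b,\delta)\sum_{\substack{W\in\mathbb F_p^3\\ W_i+v_i\ne0\ \forall i}}(m_b*m_b)(W)\pmod{p^2}.\tag{8}$$
Here:

- $*$ is convolution on $\mathbb F_p^3$;
- $\delta$ runs over the distributions of the loops among the three cycles;
- $v_i$ is the total voltage of the loops given to cycle $i$;
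- $E(b,\delta)$ is the product of the numbers of Euler circuits of the three edge sets, an empty set counting $0$.

If cycle $i$ receives $a_i$ and $a_i'$ loops and $b_i>0$, then by (F3) its factor in $E(b,\delta)$ is
$$b_i\,(a_i+b_i-1)!\,(a_i'+b_i-1)!.\tag{9}$$

### Step 4. Comparing $J$ with $\Delta$

Let $\ell=\mathbb F_p\,b$ and $\Omega=\{W:W_1+W_2+W_3=0\}$. Write $1_\ell$ and $1_\Omega$ for their indicator functions.

*Some $b_i$ equals $p$.* For both choices of $V$, the function $m_b/p!$ is $p$-integral and congruent to $1_{\{0\}}$ modulo $p$. By (9), $p\mid E(b,\delta)$. So the two contributions to (8) agree modulo $p^2$.

*Exactly one $b_i$ is zero.* For $V=J$, translating $\xi$ shows that $m_b=(p-1)!\,1_\ell$. For $V=\Delta$, we have $m_b=p^{p-2}1_{\{W_i=0\}}-1_\ell$. In both cases $m_b*m_b\equiv p\,1_\ell\pmod{p^2}$, so again the contributions agree.

*All $b_i$ are positive.* For $V=\Delta$ we have $m_b=p^{p-3}-1_\ell$, so
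$$m_b*m_b\equiv p\,1_\ell\pmod{p^2}.\tag{10}$$
For $V=J$, the function $m_b$ is supported on $\Omega$ and invariant under all maps $W\mapsto\mu W+tb$ with $\mu\neq0$. It is therefore constant on $\ell$ and constant on $\Omega\setminus\ell$. **Denote its value on $\Omega\setminus\ell$ by $\nu(b)$.**

Then $m_b=\beta\,1_\ell+\nu(b)\,1_\Omega$, where $p\beta+p^2\nu(b)=p!$. Hence $\beta\equiv-1\pmod p$, and
$$m_b*m_b\equiv p\,1_\ell-2p\,\nu(b)\,1_\Omega\pmod{p^2}.\tag{11}$$

The difference between (8) for $J$ and (8) for $\Delta$ is thus
$$-2p\sum_{b>0}\frac{\nu(b)}{b!^2}\sum_\delta E(b,\delta)\;\#\{W\in\Omega:W_i+v_i\ne0\ \forall i\}.$$
The last count depends only on $v_1+v_2+v_3$, which is independent of $\delta$. By (9) and Vandermonde's identity for the rising factorials $(x)_a$,
$$\sum_\delta E(b,\delta)=\frac{b!^2}{b_1b_2b_3}\,(p)_a\,(p)_{a'}.$$
This is divisible by $p$ unless $a=a'=0$. Together with (5) and (7), this proves the first assertion of Proposition 6.

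### Step 5. The case $A=A'=pI$

Now there are no loops, so only positive $b$ contribute and every $v_i$ is $0$. The line $\ell$ has $p-1$ points with no zero coordinate, and the plane $\Omega$ has $(p-1)(p-2)$. We use the congruences
$$\sum_{b>0}\frac1{b_1b_2b_3}\equiv-2B_{p-3},\qquad \sum_{b>0}\frac{\nu(b)}{b_1b_2b_3}\equiv\frac32B_{p-3}\pmod p.$$
The first is due to Zhao [Z]. The second is Lemma 7 below.

Substituting (10) and (11) in (8) gives, modulo $p^2$,
$$6c_3^H\equiv\begin{cases}2pB_{p-3}&\text{if }V=\Delta,\\ 2pB_{p-3}-6pB_{p-3}=-4pB_{p-3}&\text{if }V=J.\end{cases}$$
These values do not depend on $\lambda$. By (5) and (7),
$$\langle pI,V,V,pI\rangle\equiv-4p^3(p-1)c_3^H\equiv4p^3c_3^H\pmod{p^5}.$$
This gives the two stated values. ∎

## 5. The Bernoulli sum

**Lemma 7.** *Summing over positive integers with $b_1+b_2+b_3=p$,*
$$\sum_b\frac{\nu(b)}{b_1b_2b_3}\equiv\frac32B_{p-3}\pmod p.$$

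*Proof.* All congruences in this proof are modulo $p$. Write $b=(y-x,\;p-y,\;x)$ with $0<x<y<p$. Let $z\in\mathbb F_p^p$ take the values $0,x,y$ on the three segments. Its power sums are
$$s_j=\sum_iz_i^j\equiv xy^j-yx^j.$$
In particular $s_1\equiv0$.

**A polynomial formula for $\nu(b)$.** For a bijective sequence $\xi$ with segment sums $W$, put
$$S(\xi)=\sum_i z_i\xi_i=xW_2+yW_3.$$
The kernel of this linear form on $\Omega$ is $\ell$. So $S(\xi)\ne0$ for exactly $p(p-1)\nu(b)$ bijections. Since $S$ is invariant under translating $\xi$, exactly $(p-1)\nu(b)$ of them have $\xi_1=0$. Hence
$$\nu(b)\equiv-\sum_{\xi:\ \xi_1=0}S(\xi)^{p-1}.$$

Expand the power. A monomial involving exactly $r$ of the variables $\xi_2,\dots,\xi_p$ has sum over these bijections congruent to
$$(p-1-r)!\cdot(-1)^{r-1}(r-1)!\cdot(-1)\equiv-\frac1r.$$
To see this, apply Möbius inversion over the set partitions of the $r$ variables. Only the one-part partition survives, because $\sum_{t\in\mathbb F_p^*}t^e=0$ for $0<e<p-1$. Since $1/r=\int_0^1q^r\,dq/q$ and $(p-1)!\equiv-1$, we get
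$$\nu(b)\equiv-\int_0^1[\varepsilon^{p-1}]\prod_i\bigl(1+q(e^{\varepsilon z_i}-1)\bigr)\,\frac{dq}q.$$

Define polynomials $\kappa_j(q)$ by
$$\log\bigl(1+q(e^\varepsilon-1)\bigr)=\sum_{j\ge1}\kappa_j(q)\frac{\varepsilon^j}{j!}.$$
They satisfy $\kappa_1=q$ and $\kappa_{j+1}=q(1-q)\kappa_j'$. So $\kappa_j\in q\mathbb Z[q]$ has degree $j$. Exponentiating gives
$$\nu(b)\equiv-\sum_{m\ge1}\frac1{m!}\sum_{\substack{j_1+\dots+j_m=p-1\\ j_i\ge2}}\frac{s_{j_1}\cdots s_{j_m}}{j_1!\cdots j_m!}\int_0^1\kappa_{j_1}\cdots\kappa_{j_m}\,\frac{dq}q.\tag{12}$$
Here $m\le(p-1)/2$, and all coefficients are $p$-integral.

**Only $m=2$ contributes.** We have $b_1b_2b_3\equiv-xy(y-x)$. For a term of (12), put
$$F(x,y)=\frac{s_{j_1}\cdots s_{j_m}}{-xy(y-x)}.$$
This is a homogeneous polynomial of degree $p-4+m$. It is divisible by $(xy(y-x))^{m-1}$ and has degree at most $p-3$ in $x$.

In $\sum_{0<x<y<p}F$ we may include the terms with $x=0$. They vanish if $m\ge2$, and they sum to $0$ if $m=1$. Now apply Faulhaber's formula
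$$\sum_{0\le x<y}x^i=\frac1{i+1}\sum_{r=0}^i\binom{i+1}{r}B_r\,y^{i+1-r}.$$
The term with $B_r$ produces the power $y^{p-3+m-r}$. Its exponent lies strictly between $0$ and $2(p-1)$. So only $r=m-2$ survives summation over $y$, and
$$\sum_{0<x<y<p}F\equiv\begin{cases}0&m=1,\\[2pt] -\int_0^1F(x,1)\,dx&m=2,\\[2pt] -\dfrac{B_{m-2}}{(m-2)!}\,(\partial_x^{m-3}F)(1,1)&m\ge3.\end{cases}$$
The last expression is zero, because $(y-x)^{m-1}$ divides $F$.

**The terms with $m=2$.** Let $i+j=p-1$ with $i,j\ge2$, and put $h_r=\sum_{t=1}^r1/t$. Since $h_{p-2}\equiv1$,
$$\sum_b\frac{s_is_j}{b_1b_2b_3}\equiv\int_0^1\frac{x(1-x^{i-1})(1-x^{j-1})}{1-x}\,dx=h_i+h_j-1-h_{p-2}\equiv h_i+h_j-2.\tag{13}$$

Next we compute the integral in (12). For $r\ge2$ we have $\kappa_r(1-q)=(-1)^r\kappa_r(q)$. As $i+j$ is even,
$$\int_0^1\kappa_i\kappa_j\,\frac{dq}q=\frac12I_{i,j},\qquad\text{where } I_{i,j}=\int_0^1\frac{\kappa_i\kappa_j}{q(1-q)}\,dq.$$
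For $i\ge3$, integration by parts gives $I_{i,j}=-I_{i-1,j+1}$. Hence
$$I_{i,j}=(-1)^i\int_0^1\kappa_{p-3}\,dq=(-1)^iB_{p-3}.$$
The last equality follows from
$$\int_0^1\log\bigl(1+q(e^\varepsilon-1)\bigr)\,dq=\frac{\varepsilon}{1-e^{-\varepsilon}}-1.$$

Finally, $i!\,j!\equiv(-1)^{i+1}$. So (12) and (13) give
$$\sum_b\frac{\nu(b)}{b_1b_2b_3}\equiv\frac{B_{p-3}}4\sum_{i=2}^{p-3}(h_i+h_{p-1-i}-2).$$
We have $\sum_{i=1}^{p-1}h_i=ph_{p-1}-(p-1)\equiv1$, together with $h_1\equiv h_{p-2}\equiv1$ and $h_{p-1}\equiv0$. Thus $\sum_{i=2}^{p-3}h_i\equiv-1$. The sum on the right is therefore $-2-2(p-4)\equiv6$, which proves the lemma. ∎

*Example.* For $p=7$, the values of $\nu$ at $(1,1,5)$, $(1,2,4)$, $(1,3,3)$ and $(2,2,3)$ are $120$, $96$, $108$ and $96$. The sum in Lemma 7 is $72+72+36+24=204\equiv1\pmod 7$. This agrees with $\frac32B_4=-\frac1{20}\equiv1\pmod7$.

## References

[AT] N. Alon and M. Tarsi, Colorings and orientations of graphs, *Combinatorica* 12 (1992), 125–134.

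[BHMT] A. R. Booker, S. Hathi, M. J. Mossinghoff and T. S. Trudgian, Wolstenholme and Vandiver primes, *Ramanujan J.* 58 (2022).

[D1] A. A. Drisko, On the number of even and odd Latin squares of order $p+1$, *Adv. Math.* 128 (1997), 20–35.

[D2] A. A. Drisko, Proof of the Alon–Tarsi conjecture for $n=2^rp$, *Electron. J. Combin.* 5 (1998), R28.

[E] E. Ercan, Linear saturation for Rota's basis conjecture in every rank, and two copies in almost every even rank, arXiv:2612.11180.

[G] D. G. Glynn, The conjectures of Alon–Tarsi and Rota in dimension prime minus one, *SIAM J. Discrete Math.* 24 (2010), 394–399.

[HR] R. Huang and G.-C. Rota, On the relations of various conjectures on Latin squares and straightening coefficients, *Discrete Math.* 128 (1994), 225–236.

[J] Juenemann, The Alon–Tarsi conjecture at orders 26, 94 and 118, Hexagon:2611.01286 (2026), as cited in arXiv:2612.11136.

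[Ja] A. Jafari, The list edge-coloring conjecture for new infinite families, arXiv:2608.22895.

[K1] K. Kimoto, Averages of alpha-determinants over permutations, arXiv:1403.3723.

[K2] K. Kimoto, Wreath determinants, zonal spherical functions on symmetric groups and the Alon–Tarsi conjecture, *Ryukyu Math. J.* 34 (2021).

[KW] K. Kimoto and M. Wakayama, Invariant theory for singular $\alpha$-determinants, *J. Combin. Theory Ser. A* 115 (2008), 1–31. Numbering and statements refer to arXiv:math/0603699.

[St] R. P. Stanley, *Enumerative Combinatorics*, Vol. 2, Cambridge University Press, 1999.

[SW] D. S. Stones and I. M. Wanless, How not to prove the Alon–Tarsi conjecture, *Nagoya Math. J.* 205 (2012), 1–24.

[V] D. Vere-Jones, A generalization of permanents and determinants, *Linear Algebra Appl.* 111 (1988), 119–124.

[Z] J. Zhao, Bernoulli numbers, Wolstenholme's theorem, and $p^5$ variations of Lucas' theorem, *J. Number Theory* 123 (2007), 18–26.
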